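\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\df}{def}

\title{Components of the fibres of the Kostant-Wallach map}
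\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kostant-Wallach map sends an $n\times n$ matrix to the characteristic
polynomials of its upper left corners. Colarusso and Evens showed that the
strongly regular part of its nilfibre has $2^{n-1}$ components, each open in
the nilradical of a Borel subalgebra. In this paper, we determine the
irreducible components of every fibre, and of its intersection with every
adjoint orbit, with no regularity hypothesis. They are given by explicit rank
conditions and indexed by interlacing sequences of partitions. The components
of the full nilfibre are counted by Tesler matrices. We identify the
multiplicities of the components with coefficients in the Mirkovi\'c-Vilonen
basis. We also prove that the orthogonal Kostant-Wallach map is flat and count
the components of all its fibres.
\end{abstract}

\maketitle

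\section{Introduction}

In \cite{KW}, Kostant and Wallach introduced a complex version of the
Gelfand-Zeitlin integrable system on $\fg=\fgl(n,\C)$. Write $x_i$ for the
upper left $i\times i$ corner of $x\in\fg$. The moment map of the system is the
Kostant-Wallach map
$$
\Phi(x)=(\det(t-x_1),\dots,\det(t-x_n)),
$$
and $x$ is called \emph{strongly regular} if $\Phi$ is a submersion at $x$. The
fibre over $(t,t^2,\dots,t^n)$ is the \emph{nilfibre}, also known as the variety
of strongly nilpotent matrices.

The strongly regular part of a fibre is well understood. Its components were
counted by Bielawski and Pidstrygach \cite{BP} and by Colarusso \cite{Col}. The
main theorem of Colarusso and Evens \cite{CE1} identifies the components of the
strongly regular nilfibre with the sets of regular nilpotent elements in
$2^{n-1}$ Borel subalgebras (their $n+1$ is our $n$). Less is known about whole
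fibres. Ovsienko \cite{Ov} proved that the nilfibre has pure dimension
$\binom n2$; see also \cite{Ben}. The variety obtained by constraining only
$x_{n-1}$ and $x_n$ is decomposed in \cite{CE2}. Panyushev and Yakimova
\cite{PY} proved that the system is complete on every adjoint orbit.

In this paper, we find all components of all fibres. Fix a tuple
$p=(p_1,\dots,p_n)$ of monic polynomials with $\deg p_i=i$, and let $m_i(z)$ be
the order of vanishing of $p_i$ at $z\in\C$. For $x\in\Phi^{-1}(p)$, let
$v^i\in\C^i$ be the last column of $x_{i+1}$ without its last entry. We attach
to $x$ and $z$ the partitions
\begin{align*}
\lambda^i(z)&=\mbox{the Jordan type at $z$ of $x_i$},&&1\le i\le n,\\
\nu^i(z)&=\mbox{the Jordan type at $z$ of $x_i$ on $\C^i/\C[x_i]v^i$},&&1\le i<n.
\end{align*}
For partitions, $\nu\prec\lambda$ means
$\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$. A \emph{pattern} is a
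sequence
$$
\lambda^1\succ\nu^1\prec\lambda^2\succ\nu^2\prec\cdots\succ\nu^{n-1}\prec\lambda^n
$$
in which $\lambda^1$ has at most one part. Its \emph{size} is
$(|\lambda^1|,\dots,|\lambda^n|)$ and its \emph{top} is $\lambda^n$. A
\emph{$p$-pattern} $\bP$ assigns to each $z\in\C$ a pattern of size
$m(z)=(m_1(z),\dots,m_n(z))$. Let $X_{\bP}$ be the set of $x\in\Phi^{-1}(p)$
whose partitions are those of $\bP$. It is defined by rank conditions and lies
in the adjoint orbit $\cO_{\bP}$ whose Jordan types are the tops of $\bP$.

\begin{thm}\label{thm:A}
The fibre $\Phi^{-1}(p)$ is the disjoint union of the $X_{\bP}$ over all
$p$-patterns $\bP$. Each $X_{\bP}$ is a nonempty, smooth, irreducible, rational
variety of dimension $\frac12\dim\cO_{\bP}$.
\end{thm}

Let $\cK(m_1,\dots,m_n)$ be the number of arrays $(t_{ij})_{1\le i\le j\le n}$
of nonnegative integers with $\sum_{i\le l\le j}t_{ij}=m_l$ for all $l$. This
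is Kostant's partition function of type $A_n$.

\begin{thm}\label{thm:B}
(1) For every adjoint orbit $\cO$, the irreducible components of
$\Phi^{-1}(p)\cap\cO$ are the closures in $\cO$ of the $X_{\bP}$ with
$\cO_{\bP}=\cO$.

\noindent (2) The irreducible components of $\Phi^{-1}(p)$ are the closures of
those $X_{\bP}$ whose tops have at most one part. There are exactly
$\prod_{z}\cK(m(z))$ of them.
\end{thm}

\begin{rem}
The nilfibre therefore has $\cK(1,2,\dots,n)$ components. This is the number of
$n\times n$ Tesler matrices \cite{MMR}, which equals $1,2,7,40,357,4820$ for
$n=1,\dots,6$. The components found in \cite{CE1} are the $2^{n-1}$ that have
multiplicity one (Corollary \ref{cor:sreg}). Theorem \ref{thm:A} also gives a
new proof of Ovsienko's theorem.
\end{rem}

The multiplicities are governed by the Mirkovi\'c-Vilonen (MV) basis $\{b_Z\}$
of the coordinate ring of the upper unitriangular subgroup of $SL(n+1,\C)$,
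which is indexed by stable MV cycles $Z$ \cite{BKK}. Let $u_{ij}$ be the matrix
coordinates on this group. For $\alpha=(a_1,\dots,a_n)\in\N^n$, expand
\begin{equation}\label{eq:MV}
u_{12}^{a_1}u_{23}^{a_2}\cdots u_{n,n+1}^{a_n}
=\sum_{Z\ \mathrm{of\ weight}\ \alpha}c(Z)\,b_Z .
\end{equation}

\begin{thm}\label{thm:C}
The components of $\Phi^{-1}(p)$ are in natural bijection with the families
$(Z_z)_{z\in\C}$ of stable MV cycles, $Z_z$ having weight $m(z)$. The component
given by $(Z_z)$ has multiplicity $\prod_z c(Z_z)$ in the scheme
$\Phi^{-1}(p)$.
\end{thm}

When all corners are generically regular on the component, the multiplicity is
a product of binomial coefficients (Proposition \ref{prop:binom}). We do not
have a closed formula for $c(Z)$ in general.

There is also a Gelfand-Zeitlin system on $\fso(n,\C)$. Colarusso and Evens
\cite{CE3} showed that its moment map is surjective, that the map formed from
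the last two corners is flat, and that the nilfibre has no strongly regular
points. So in this case the strongly regular theory sees none of the
components of the nilfibre.

\begin{thm}\label{thm:D}(Theorem \ref{thm:orth})
The orthogonal Kostant-Wallach map is flat. A nonempty intersection of a fibre
with an adjoint orbit $\cO$ has pure dimension $\frac12\dim\cO$. The components
of the fibres, and of these intersections, are counted by the formula
(\ref{eq:orthcount}).
\end{thm}

The paper is organized as follows. In Section \ref{s:notation}, we fix notation
and reduce the passage from $x_i$ to $x_{i+1}$ to a problem at one eigenvalue.
We solve that problem in Section \ref{s:local}, and we deduce Theorems
\ref{thm:A} and \ref{thm:B} in Section \ref{s:components}. Section
\ref{s:mult} treats multiplicities and Borel subalgebras. In the last section,
Section \ref{s:orth}, we prove Theorem \ref{thm:D}.

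\section{Notation and preliminary results}\label{s:notation}

\begin{nota}
We write $\lambda'$ for the conjugate of a partition $\lambda$ and put
$h(\lambda)=\sum_j\binom{\lambda'_j}{2}$. The relation $\nu\prec\lambda$ holds
if and only if $\lambda'_j-\nu'_j\in\{0,1\}$ for all $j$, and then
\begin{equation}\label{eq:h}
h(\lambda)-h(\nu)=\sum_j(\lambda'_j-\nu'_j)\nu'_j .
\end{equation}
Let $k$ be a field and $R=k[[t]]$. We write $\val$ for the $t$-adic valuation,
with the minimum taken over the entries of a vector. An $R$-module $M$ has
\emph{type} $\mu$ if $M\cong\bigoplus_l R/t^{\mu_l}$, or equivalently if it has
finite length and $\dim M/t^jM=\mu'_1+\dots+\mu'_j$ for all $j$. The type of a
nonsingular matrix over $R$ is the type of its cokernel. The Jordan type at $z$
of a matrix $x$ over $k$ is the type of $t-x$ over $k[[t-z]]$.
\end{nota}

If $\cO\subset\fgl(n,\C)$ is the orbit with Jordan types $\lambda(z)$, then
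\begin{equation}\label{eq:dimO}
\tfrac12\dim\cO=\binom n2-\sum_z h(\lambda(z)).
\end{equation}
We will also use the fact that all corners of a strongly regular matrix are
regular (\cite{KW}, Proposition 2.6).

Suppose that $p_i$ and $p_{i+1}$ split over $k$, and put $f=p_{i+1}/p_i$. Let
$y$ be an $i\times i$ matrix with characteristic polynomial $p_i$, and let
$k^i=\bigoplus_z M_z$ be its decomposition into generalized eigenspaces. A
subscript $z$ denotes the component belonging to $M_z$.

\begin{lem}\label{lem:reduce}
The matrix $x=\left[\begin{smallmatrix}y&v\\w&d\end{smallmatrix}\right]$ has
characteristic polynomial $p_{i+1}$ if and only if $t-d$ is the polynomial part
of $f$ and, for every $z$, the function $a_z=f+w_z(t-y_z)^{-1}v_z$ is regular
at $z$. In this case, the Jordan type of $x$ at $z$ is the type over $k[[t-z]]$
of
$$
\begin{bmatrix}t-y_z&-v_z\\-w_z&a_z\end{bmatrix}.
$$
Moreover, $k^i/k[y]v=\bigoplus_z M_z/k[y]v_z$.
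\end{lem}

\begin{proof}
We have $\det(t-x)=p_i\cdot(t-d-\sum_z w_z(t-y_z)^{-1}v_z)$. The term indexed
by $z$ vanishes at infinity and has no pole other than $z$, which gives the
first claim. The blocks $t-y_{z'}$ with $z'\ne z$ are invertible over
$k[[t-z]]$, and eliminating them from $t-x$ leaves the displayed matrix. The
last claim holds because the projections onto the $M_z$ are polynomials in $y$.
\end{proof}

\section{Bordering a nilpotent matrix}\label{s:local}

By Lemma \ref{lem:reduce}, we may work at one eigenvalue, which we take to be
$0$.

\subsection{Vectors in a torsion module}
Let $M$ be an $R$-module of type $\mu$. For $v\in M$, let $s_j(v)$ be the least
$s\ge0$ with $t^sv\in t^jM$. Then $s_0(v)=0$ and
$s_j(v)-s_{j-1}(v)\in\{0,1\}$. The following lemma is a geometric form of the
Pieri rule for Hall polynomials (\cite{Mac}, Chapter II). Its last assertion is
known from the study of the enhanced nilpotent cone \cite{AH,Tr}.

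\begin{lem}\label{lem:vectors}
Let $\theta_1,\theta_2,\dots\in\{0,1\}$ satisfy $\theta_j\le\theta_{j+1}$
whenever $j$ is not a part of $\mu$. Let $r\le\infty$ be the number of $j$ with
$\theta_j=0$, and put $\sigma_j=\theta_1+\dots+\theta_j$. Then
$$
S=\{v\in M:\ \max(s_j(v),\,j-r)=\sigma_j\mbox{ for all }j\}
$$
is the complement of at most $|\mu|$ proper subspaces in a vector space of
dimension $\sum_j\theta_j\mu'_j$. If $r=\infty$ and $k=\C$, then $S$ is a
single $\Aut(M)$-orbit.
\end{lem}

\begin{proof}
Write $M=\bigoplus_l R/t^{\mu_l}$ and $v=(v_l)$, and let $o_l=\dim Rv_l$. Then
$$
s_j(v)=\max_l\,\max\bigl(0,\ o_l-\max(0,\mu_l-j)\bigr).
$$
Hence $W=\{v: s_j(v)\le\sigma_j\mbox{ for all }j\}$ is the subspace defined by
$o_l\le\sigma_{\mu_l}$ for all $l$. Its dimension is
$\sum_l\sigma_{\mu_l}=\sum_j\theta_j\mu'_j$.

We have $\sigma_j\ge j-r$ for all $j$. For $j\ge\mu_1$, the number $s_j(v)$ is
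constant and $\sigma_j=\max(\sigma_{\mu_1},j-r)$. Thus $S$ is obtained from $W$
by removing the subspaces $\{s_j(v)<\sigma_j\}$ for those $j\le\mu_1$ with
$\sigma_j>\max(0,j-r)$. To see that they are proper, choose $v$ with
$o_l=\sigma_{\mu_l}$ for all $l$. If $a\le j\le b$, where $a<b$ are consecutive
elements of $\{0,\mu_1,\mu_2,\dots\}$, then the hypothesis on $\theta$ gives
$\sigma_j=\max(\sigma_a,\sigma_b-(b-j))\le s_j(v)$. So $v\in S$.

Now let $r=\infty$ and $v\in S$. The module $M/t^{\mu_l}M$ embeds in a sum of
copies of $R/t^{\mu_l}$. Hence some homomorphism $M\to R/t^{\mu_l}$ sends $v$
to a generator of the submodule of length $s_{\mu_l}(v)=\sigma_{\mu_l}$. It
follows that $\End(M)v=W$. Every $\Aut(M)$-orbit in $S$ is therefore dense in
$W$, so there is only one.
\end{proof}

\subsection{The Jordan type of the bordered matrix}
Let $y$ be a nilpotent operator of type $\mu$ on a $k$-vector space $M$. We let
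$t$ act on $M$ by $y$, so that $M=\coker(t-y)$. Fix $f\in k((t))^{\times}$. We
call $(v,w)\in M\times M^*$ \emph{admissible} if $a=f+w(t-y)^{-1}v$ lies in
$R$, and we then put
$$
H=\begin{bmatrix}t-y&-v\\-w&a\end{bmatrix},\qquad \det H=t^{|\mu|}f .
$$

\begin{prop}\label{prop:local}
Let $(v,w)$ be admissible, let $\nu$ be the type of $M/Rv$, and let $\lambda$
be the type of $H$. Then $\mu\succ\nu\prec\lambda$ and
$|\lambda|=|\mu|+\val f$. Conversely, let $\nu$ and $\lambda$ satisfy these
conditions.

\noindent (1) The $v$ for which $M/Rv$ has type $\nu$ form the complement of at
most $|\mu|$ proper subspaces in a vector space of dimension
$|\mu|-|\nu|+h(\mu)-h(\nu)$. If $k=\C$, they form one $\Aut(M)$-orbit.

\noindent (2) For each such $v$, the $w$ for which $(v,w)$ is admissible and
$H$ has type $\lambda$ form the complement of at most $|\mu|$ proper affine
subspaces in an affine space of dimension $|\nu|+h(\nu)-h(\lambda)$.
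\end{prop}

\begin{proof}
Put $N=M/Rv$. Since $\dim N/t^jN=\dim M/t^jM-s_j(v)$, we have $\nu\prec\mu$.
Part (1) follows from (\ref{eq:h}) and Lemma \ref{lem:vectors} with
$\theta_j=\mu'_j-\nu'_j$.

Fix $v$, and let $C=Rv$ and $s=\dim C=|\mu|-|\nu|$. The vectors
$v,yv,\dots,y^{s-1}v$ form a basis of $C$, and
$$
w(t-y)^{-1}v=\sum_{l<s}w(y^lv)\,t^{-l-1}.
$$
Hence an admissible pair $(v,w)$ exists if and only if $r:=s+\val f\ge0$. In
that case admissibility determines $w|_C$ and $a$, and imposes nothing else.
Identify $N$ with a vector space complement of $C$, and let $w_N\in N^*$ be the
free part of $w$. After reordering the basis,
$$
H=\begin{bmatrix}H_C&-B\\0&t-y_N\end{bmatrix}.
$$
Here $H_C$ is the matrix formed from $(C,v,w|_C)$ in the same way as $H$. The
last row of $B$ is $w_N$, and its other rows do not depend on $w$.

Let $e$ be the last basis vector for $H_C$. In $\coker H_C$ we have $v=ae$ and
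$yu=tu-w(u)e$ for $u\in C$. So $e$ generates $\coker H_C$, which is therefore
$R/t^r$. It follows that $H$ has the same cokernel as
$$
\begin{bmatrix}t^r&-w_N-\psi\\0&t-y_N\end{bmatrix},
$$
where $\psi$ is a row vector over $R$ that does not depend on $w_N$.
Transposition preserves types, so $\lambda$ is the type of
$(R\oplus N^*)/R(t^r,-\xi)$. Here $\xi$ is the class of $w_N+\psi$ in
$N^*=\coker(t-y_N^T)$, and $w_N\mapsto\xi$ is a translation of $N^*$. Reducing
modulo $t^j$ gives
$$
\lambda'_1+\dots+\lambda'_j=\nu'_1+\dots+\nu'_j+j-\max(s_j(\xi),\,j-r).
$$
This shows that $\nu\prec\lambda$. Part (2) follows from (\ref{eq:h}) and Lemma
\ref{lem:vectors}, applied to $N^*$ with $\theta_j=1-(\lambda'_j-\nu'_j)$.
\end{proof}

The two dimensions in Proposition \ref{prop:local} add up to
\begin{equation}\label{eq:step}
|\mu|+h(\mu)-h(\lambda),
\end{equation}
which does not depend on $\nu$. This is the reason why every pattern gives a
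component in its orbit.

\section{Components of the fibres}\label{s:components}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:reduce} and Proposition \ref{prop:local}, the partitions of
any $x\in\Phi^{-1}(p)$ form a $p$-pattern. This gives the decomposition.

Fix $\bP$. Let $\cO_i\subset\fgl(i,\C)$ be the orbit with Jordan types
$\lambda^i(z)$. Let $\Omega_i$ be the set of $(y,v)\in\cO_i\times\C^i$ such
that $\C^i/\C[y]v$ has Jordan types $\nu^i(z)$. Let $Y_i$ be the set of
matrices $\left[\begin{smallmatrix}y&v\\w&d\end{smallmatrix}\right]$ in
$\cO_{i+1}$ with $(y,v)\in\Omega_i$. We have $GL(i,\C)$-equivariant maps
$$
Y_i\longrightarrow\Omega_i\longrightarrow\cO_i .
$$
By Lemma \ref{lem:reduce} and Proposition \ref{prop:local}, the set $\Omega_i$
is a single orbit, and the fibres of both maps are nonempty open subsets of
affine spaces. The orbit maps from $GL(i,\C)$ to $\Omega_i$ and $\cO_i$ have
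Zariski local sections, because the equations $gy_0=yg$ and $gv_0=v$ are linear
in $g$ and of constant rank along the orbit. Hence $Y_i\to\Omega_i$ and
$Y_i\to\cO_i$ are Zariski locally trivial. The fibre of $Y_i\to\cO_i$ is thus
smooth, irreducible and rational. By (\ref{eq:step}), its dimension is
$$
i+\sum_z h(\lambda^i(z))-\sum_z h(\lambda^{i+1}(z)).
$$
Now $\cO_1$ is a point and
$X_{\bP}=Y_1\times_{\cO_2}Y_2\times_{\cO_3}\cdots\times_{\cO_{n-1}}Y_{n-1}$.
So $X_{\bP}$ is a tower of locally trivial fibrations with these fibres. The
dimensions add up to $\binom n2-\sum_z h(\lambda^n(z))$, which is
$\frac12\dim\cO_{\bP}$ by (\ref{eq:dimO}).
\end{proof}

To count patterns, we use the standard summation for Schur processes
\cite{OR}. Let $s_\lambda$ denote the Schur polynomial.

\begin{prop}\label{prop:count}
The number of patterns of size $(m_1,\dots,m_n)$ and top $\lambda$ is the
coefficient of $a_1^{m_1}a_2^{m_2-m_1}\cdots a_n^{m_n-m_{n-1}}$ in
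$$
s_\lambda(a_1,\dots,a_n)\prod_{1\le i<j\le n}(1-a_i/a_j)^{-1},
$$
expanded in nonnegative powers of the $a_i/a_j$. For $\lambda=(m_n)$, it equals
$\cK(m_1,\dots,m_n)$.
\end{prop}

\begin{proof}
Let $F_n(\lambda)$ be the sum of $\prod_i a_i^{|\lambda^i|-|\lambda^{i-1}|}$
over all patterns with top $\lambda$, where $\lambda^0=\emptyset$. Then
$F_1(\lambda)=s_\lambda(a_1)$ and
$$
F_{n+1}(\lambda)=\sum_{\nu\prec\lambda}a_{n+1}^{|\lambda|-|\nu|}
\sum_{\mu\succ\nu}a_{n+1}^{|\nu|-|\mu|}F_n(\mu).
$$
By induction and Pieri's rule, the inner sum is
$s_\nu(a_1,\dots,a_n)\prod_{i<j\le n+1}(1-a_i/a_j)^{-1}$. The branching rule
for Schur polynomials then evaluates the outer sum and proves the first claim.

For $\lambda=(m_n)$, the terms of the series are
$\prod_i a_i^{t_{in}}\prod_{i\le j<n}(a_i/a_{j+1})^{t_{ij}}$ with
$\sum_i t_{in}=m_n$. The degree of such a term in $a_1,\dots,a_l$ is
$\sum_{i\le l\le j}t_{ij}$, which gives the second claim.
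\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}, the variety $\Phi^{-1}(p)\cap\cO$ is a finite disjoint
union of irreducible locally closed subsets of equal dimension. This proves
(1).

The fibre $\Phi^{-1}(p)$ is cut out by $\binom{n+1}2$ equations, so its
components have dimension at least $\binom n2$. On the other hand
$\dim X_{\bP}\le\binom n2$, with equality exactly when $h(\lambda^n(z))=0$ for
all $z$, that is, when each top has at most one part. Together with
Proposition \ref{prop:count}, this proves (2).
\end{proof}

\section{Multiplicities and Borel subalgebras}\label{s:mult}

\subsection{Components with regular corners}
Consider the $p$-patterns in which every partition has at most one part. These
give the components on which all corners are generically regular. Such a
$p$-pattern amounts to a choice of $\nu^i(z)=(k_i(z))$ with
$$
0\le k_i(z)\le d_i(z):=\min(m_i(z),m_{i+1}(z)),\qquad 1\le i<n .
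$$

\begin{prop}\label{prop:binom}
The corresponding component of $\Phi^{-1}(p)$ has multiplicity
$\prod_{i,z}\binom{d_i(z)}{k_i(z)}$.
\end{prop}

\begin{proof}
The regular matrices with characteristic polynomial $p_i$ form a single orbit
and a reduced scheme. So, as in the proof of Theorem \ref{thm:A}, the open
subscheme of $\Phi^{-1}(p)$ on which $x_1,\dots,x_{n-1}$ are regular is locally
an open subscheme of a product. By Lemma \ref{lem:reduce}, this product has one
factor for each $(i,z)$. Put $m=m_i(z)$ and $d=d_i(z)$, move $z$ to $0$, and
identify $M_z$ and its dual with $R/t^m$. After $w$ is rescaled by a unit, the
factor is
$$
T=\{(v,w)\in(R/t^m)^2:\ vw=t^d\}.
$$
We need the multiplicity of the component of $T$ on which generically
$\val v=l$, where $l=k_i(z)$. For $d=m$, the scheme $T$ is a jet scheme of a
node, and the answer is known \cite{Yu}.

Let $\epsilon,\epsilon'$ range over the units of $R/t^m$, and let $P,Q$ range
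over the monic polynomials of degrees $l$ and $d-l$. The map
$(\epsilon,\epsilon',P,Q)\mapsto(\epsilon P,\epsilon'Q)$ is smooth wherever
$P=t^l$ and $Q=t^{d-l}$. The preimage of $T$ is defined by $PQ=t^d$ and
$\epsilon\epsilon'\equiv1\bmod t^{m-d}$. The second equation defines a smooth
irreducible variety. The first defines a scheme supported at one point, of
length $d!/(l!(d-l)!)$ by the weighted B\'ezout theorem. Smooth pullback
preserves multiplicities, and they multiply in products.
\end{proof}

The next corollary shows how the components found in \cite{BP,Col,CE1} sit
among the others.

\begin{cor}\label{cor:sreg}
(1) A component of $\Phi^{-1}(p)$ contains strongly regular elements if and
only if it has multiplicity one. This happens if and only if it is as in
Proposition \ref{prop:binom} with every $k_i(z)\in\{0,d_i(z)\}$.

\noindent (2) The components of the nilfibre with generically regular corners
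are the nilradicals of the $n!$ Borel subalgebras containing the diagonal
matrices. Exactly $2^{n-1}$ of them contain strongly regular elements.
\end{cor}

\begin{proof}
The fibre is a complete intersection, so its smooth points as a scheme are its
strongly regular points. These have regular corners, and (1) follows from
Proposition \ref{prop:binom}. Each nilradical in (2) has dimension $\binom n2$,
and its corners are again nilradicals of Borel subalgebras. So it is a
component with generically regular corners. There are only $2\cdot3\cdots n$
such components, because $d_i(0)=i$.
\end{proof}

\begin{exam}
The nilfibre of $\fgl(3,\C)$ has seven components. Six are nilradicals, with
multiplicities $1,1,1,1,2,2$. The seventh has pattern
$(1)\succ(1)\prec(1,1)\succ(1)\prec(3)$. It is the quadric
$$
\left\{\begin{bmatrix}0&0&v_1\\0&0&v_2\\w_1&w_2&0\end{bmatrix}:\
v_1w_1+v_2w_2=0\right\},
$$
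which lies in no Borel subalgebra. The nilfibre has degree $1!\,2!\,3!=12$, so
the quadric has multiplicity $2$.
\end{exam}

\subsection{Arbitrary components}
For $\alpha=(a_1,\dots,a_n)\in\N^n$, let $\cZ^\alpha$ be the space of maps of
degree $\alpha$ from $\mathbb P^1$ to the flag variety of $SL(n+1,\C)$ that
send $\infty$ to the standard flag. The leading Pl\"ucker coordinates define a
morphism $\pi^\alpha$ from $\cZ^\alpha$ to the space of tuples of monic
polynomials of degrees $a_1,\dots,a_n$. Let $F^\alpha$ be the
scheme-theoretic fibre over $(t^{a_1},\dots,t^{a_n})$. We use three known
results.

\smallskip
\noindent (a) (\cite{BP}, Theorem 1.) The space $\cZ^{(1,\dots,n)}$ is
isomorphic to the variety of pairs $(x,b)\in\fg\times\C^n$ with $b$ cyclic for
$x$, in such a way that $\pi^{(1,\dots,n)}(x,b)=\Phi(x)$. One may take the flag
spanned by the rows of the $n\times(n+1)$ matrix $[\,t-x\mid-b\,]$.

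\smallskip
\noindent (b) (\cite{FM}; see also \cite{BFGM}.) The variety $\cZ^\alpha$ is
smooth of dimension $2\sum a_i$. It has a locally closed embedding into the
Beilinson-Drinfeld Grassmannian, compatible with factorization. In particular,
the fibre of $\pi^\alpha$ over a tuple with orders of vanishing $m(z)$ is
$\prod_z F^{m(z)}$. The reduced scheme of $F^\alpha$ is an intersection of two
opposite semi-infinite orbits in the affine Grassmannian, of pure dimension
$\sum a_i$. The closures of its components are the stable MV cycles of weight
$\alpha$. It follows that $\pi^\alpha$ is flat.

\smallskip
\noindent (c) (\cite{BKK}, Section 7; see also \cite{BDK}.) Let $Z'$ and $Z''$
be stable MV cycles of weights $\beta$ and $\gamma$. Place them at the points
$0$ and $s\ne0$, and take the closure of the resulting family in the
Beilinson-Drinfeld Grassmannian. Then $b_{Z'}b_{Z''}=\sum_Z n_Zb_Z$, where $Z$
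has weight $\beta+\gamma$ and $n_Z$ is the multiplicity of $Z$ in the fibre at
$s=0$. The basis element whose weight is the $i$-th simple root is $u_{i,i+1}$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The projection $(x,b)\mapsto x$ is a smooth surjection onto the set of regular
matrices, with irreducible fibres. By Theorem \ref{thm:B}, every component of
$\Phi^{-1}(p)$ meets this set. So (a) and (b) give a bijection, preserving
multiplicities, between the components of $\Phi^{-1}(p)$ and those of
$\prod_z F^{m(z)}$.

Let $c'(Z)$ be the multiplicity of $F^\alpha$ along $Z$, and put
$\xi_\alpha=\sum_Z c'(Z)b_Z$. We must show that $\xi_\alpha$ is the monomial
(\ref{eq:MV}). If $\alpha$ is a simple root, this holds because
$F^\alpha\cong\C^\times$. So it suffices to prove that
$\xi_{\beta+\gamma}=\xi_\beta\xi_\gamma$.

Pull back $\pi^{\beta+\gamma}$ along
$s\mapsto(t^{\beta_i}(t-s)^{\gamma_i})_i$. By (b), we obtain a flat family
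$\mathcal F$ over $\C$ with special fibre $F^{\beta+\gamma}$, equal to
$F^\beta\times F^\gamma\times\C^\times$ over $\C^\times$. Its components are
indexed by the pairs $(Z',Z'')$ and have multiplicities $c'(Z')c'(Z'')$. The
component indexed by $(Z',Z'')$ is the intersection of $\mathcal F$ with the
closure in (c), and it is open in that closure. Moreover, the special fibre of
$\mathcal F$ contains the generic point of every $Z$ of weight $\beta+\gamma$.
The cycle of the special fibre is the sum of the cycles cut on the components
of $\mathcal F$, weighted by their multiplicities (\cite{Fu}, Lemma 1.7.2). By
(c), this says that $\xi_{\beta+\gamma}=\xi_\beta\xi_\gamma$.
\end{proof}

\begin{rem}
Stable MV cycles of weight $\alpha$ are known to be counted by $\cK(\alpha)$.
So (a) and (b) give a second derivation of the number in Theorem
\ref{thm:B}(2), once one knows that every component contains regular matrices.
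They give no information about the non-regular orbits.
\end{rem}

\section{The orthogonal Gelfand-Zeitlin system}\label{s:orth}

In this section, $\fg=\fso(n,\C)$ is the Lie algebra of skew-symmetric
matrices, and \emph{orbit} means $O(n,\C)$-orbit. The map $\Phi$ is given by
the basic $SO(i,\C)$-invariants of the corners $x_i$, and its coordinates
Poisson commute \cite{CE3}. A fibre $\Phi^{-1}(c)$ is specified by the
characteristic polynomials $p_i(t)=(-1)^ip_i(-t)$ of the corners, together with
the Pfaffians of the even corners. Let $\Sigma$ contain one element of each
pair $\pm z$ of nonzero roots of $p_1\cdots p_n$.

\subsection{Chains of orthogonal partitions}
A partition is \emph{orthogonal} if its even parts have even multiplicities.
Let $\mu$ and $\lambda$ be orthogonal, with $|\lambda|-|\mu|$ odd, and put
$$
\delta_j=\lambda'_j-\mu'_j,\qquad D_j=\delta_1+\dots+\delta_j .
$$
Then $D_j$ is odd for every odd $j$. Call $\mu$ and $\lambda$ \emph{adjacent}
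if $|\delta_j|\le1$ for all $j$. In that case, for even $j\ge2$,
\begin{equation}\label{eq:parity}
D_j\mbox{ is odd}\iff\delta_j=0\iff\delta_{j+1}=0 .
\end{equation}
The \emph{defect} $\df(\mu,\lambda)$ is the number of even parts $j$ of $\mu$
with $\delta_j=0$, counted with multiplicity.

The odd parts of $\lambda$ cut $\{0,2,4,\dots\}$ into intervals, which we call
the \emph{gaps} of $\lambda$. Let $r(\lambda)$ be the number of gaps not
containing $0$. A \emph{cell} is a nonempty intersection of a gap of $\mu$ with
a gap of $\lambda$. The parity of $D_j$ is constant on each cell, and we call
the cell even or odd accordingly. Let $e(\mu,\lambda)$ be the number of even
cells not containing $0$.

A \emph{chain} is a sequence $\Lambda=(\lambda^1,\dots,\lambda^n)$ of
orthogonal partitions with $|\lambda^i|=m_i(0)$, in which consecutive terms are
adjacent. Its defect is $\df(\Lambda)=\sum_i\df(\lambda^i,\lambda^{i+1})$. We
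attach a graph to $\Lambda$, allowing loops and multiple edges. The vertices
are the gaps of all the $\lambda^i$, except that the gaps containing $0$ are
merged into a single \emph{root}. There are two kinds of edges.
\begin{itemize}
\item Each even cell of $(\lambda^i,\lambda^{i+1})$ not containing $0$ joins
the two gaps that contain it.
\item For each $\lambda^i\ne\emptyset$, an edge joins the unbounded gap of
$\lambda^i$ to the root.
\end{itemize}
Let $b(\Lambda)$ be the first Betti number of this graph.

\begin{thm}\label{thm:orth}
Let $\cO$ be an orbit with characteristic polynomial $p_n$ and Jordan types
$\lambda(z)$. Every component of $\Phi^{-1}(c)\cap\cO$ has dimension
$\frac12\dim\cO$, and the number of components is
\begin{equation}\label{eq:orthcount}
\Bigl(\sum_{\Lambda}2^{b(\Lambda)}\Bigr)\prod_{z\in\Sigma}
\#\{\mbox{patterns of size $m(z)$ and top $\lambda(z)$}\},
\end{equation}
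where $\Lambda$ runs over the chains of defect zero with
$\lambda^n=\lambda(0)$. The components of $\Phi^{-1}(c)$ are the closures of
those obtained for the regular orbit $\cO$. In particular, $\Phi$ is flat.
\end{thm}

\begin{exam}
For $n=2,\dots,6$, the nilfibre has $1,2,3,10,22$ components. For $n=5$, the
chains begin with $(1),(1,1)$ and end with $(5)$. The pair
$(\lambda^3,\lambda^4)$ is $((3),(3,1))$, $((3),(2,2))$ or $((1,1,1),(3,1))$,
and $b(\Lambda)$ is $2$, $2$ or $1$, respectively.
\end{exam}

\subsection{Bordering a skew-hermitian matrix}
The strata are now reducible, and we find the number of their components by
counting points. Let $k=\F_q$ with $q\equiv1\bmod4$, so that $-1$ is a square.
For a matrix $H$ over $k((t))$, put $H^*=H(-t)^T$. Suppose that $H$ is a
nonsingular matrix over $R$ with $H^*=-H$, of type $\lambda$. By the
Gram-Schmidt process, a change of basis $H\mapsto g^*Hg$ brings $H$ to the form
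$\bigoplus_{i\ge0}t^iA_i$. Here each $A_i$ is invertible over $R$, and $A_i(0)$
is symmetric for odd $i$ and skew for even $i$. In particular, $\lambda$ is
orthogonal.

Let $B_j(u,u')$ be the coefficient of $t^{j-1}$ in $u^*Hu'$. This is a
$k$-bilinear form on column vectors over $R/t^j$, symmetric for even $j$ and
skew for odd $j$. Its radical has dimension $\lambda'_1+\dots+\lambda'_j$. For
even $j$, let $\eta_j(H)\in k^\times/k^{\times2}$ be the discriminant of $B_j$
modulo its radical. The block $t^iA_i$ with $i<j$ contributes
$\det A_i(0)^{j-i}$, so
\begin{equation}\label{eq:eta}
\eta_j(H)=\prod_{i<j,\ i\ \mathrm{odd}}\det A_i(0).
\end{equation}
Thus $\eta(H)$ is a \emph{labelling} of $\lambda$, by which we mean a function
from $\{0,2,4,\dots\}$ to $k^\times/k^{\times2}$ that is constant on gaps and
trivial at $0$. Its value on the unbounded gap is the class of the leading
(that is, lowest) coefficient of $\det H$.

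Now let $H'=-H'^*$ be an $N\times N$ matrix over $R$ of type $\mu$. For
$v\in R^N$ and an odd series $a\in R$, put
$$
H=\begin{bmatrix}H'&-v\\v^*&a\end{bmatrix},\qquad
\frac{\det H}{\det H'}=a+v^*H'^{-1}v .
$$
Fix an odd series $f\in k((t))^\times$, and call $v$ \emph{admissible} if
$a=f-v^*H'^{-1}v$ lies in $R$. Adding $H'u$ to $v$, with $u\in R^N$, amounts to
a change of basis in $H$. So admissibility, the type of $H$ and $\eta(H)$
depend only on the class of $v$ in $\coker H'$. Put
$\zeta(\lambda)=\frac12\sum_j(\lambda_j'^2+(-1)^j\lambda'_j)$. This is the
dimension of the centralizer of a nilpotent element of type $\lambda$ in
$\fso(|\lambda|)$.

\begin{prop}\label{prop:orthlocal}
Let $\lambda$ be orthogonal with $|\lambda|-|\mu|=\val f=d$. Let $\eta$ be a
labelling of $\lambda$ whose value on the unbounded gap is the class of the
leading coefficient of $f\det H'$. Let $X$ be the number of admissible
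$v\in\coker H'$ for which $H$ has type $\lambda$ and $\eta(H)=\eta$. Then
$X=0$ unless $\mu$ and $\lambda$ are adjacent and $\eta=\eta(H')$ on every even
cell. If these conditions hold, then
$$
X\sim2^{1+e(\mu,\lambda)-r(\lambda)}q^{\kappa},\qquad
2\kappa=|\mu|+\zeta(\mu)-\zeta(\lambda)+\tfrac{d-1}2-\df(\mu,\lambda),
$$
as $q\to\infty$, uniformly in $H'$, $f$ and $\eta$.
\end{prop}

\begin{proof}
We may assume that $H'=\bigoplus t^iA_i$. Write $v=(v_i)$ accordingly, and put
$v_{\ge j}=(v_i)_{i\ge j}$ and $v_{>j}=(v_i)_{i>j}$. Until Step 4, we let $v$
and the odd series $a\in R$ be arbitrary. Let $D_j(H)$ be the dimension of the
radical of $B_j$ for $H$ minus that for $H'$. Define odd series
$$
f_j=a+\sum_{i<j}t^{-i}v_i^*A_i^{-1}v_i .
$$

\emph{Step 1: the invariants of $H$.} Let $s$ be the least integer $s\ge0$ such
that $s+\val v_i\ge\min(i,j)$ for all $i$. We claim that
\begin{equation}\label{eq:Dj}
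D_j(H)=\min(j-2s,\ \val f_j).
\end{equation}
We also claim that, for even $j$, the ratio $\eta_j(H)/\eta_j(H')$ is trivial
if $D_j(H)$ is even, and is the class of the leading coefficient of $f_j$ if
$D_j(H)$ is odd.

Let $W=(R/t^j)^N\subset(R/t^j)^{N+1}$. Its orthogonal complement for $B_j$ is
$W^\perp=\{(u,c):H'u\equiv cv\bmod t^j\}$. The values of $c$ that occur form
the ideal generated by $t^s$. Modulo $W\cap W^\perp$, the elements of $W^\perp$
are the vectors $c\hat e$, where $\hat e$ has last coordinate $1$, components
$t^{-i}A_i^{-1}v_i$ for $i<j$, and all other components zero. We have
$\hat e^*H\hat e=f_j$. So $W^\perp/(W\cap W^\perp)$ is $t^sR/t^jR$, with the
form given by the coefficient of $t^{j-1}$ in $c^*f_jc'$. Its Gram matrix in
the monomial basis is anti-triangular. The rank is
$\rho=\max(0,j-2s-\val f_j)$, and the discriminant is the $\rho$-th power of
the leading coefficient of $f_j$.

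Since $W$ has codimension $j$ and $\dim W^\perp/(W\cap W^\perp)=j-s$, the image
of $W\cap W^\perp$ modulo the radical of $B_j$ has dimension $s$. Hence, modulo
radicals, $B_j$ is the orthogonal sum of $B_j|_W$, of $s$ hyperbolic planes,
and of the form just described. This gives $D_j(H)=j-2s-\rho$, and both claims
follow.

\emph{Step 2: a recursion.} Put
$$
P=\min\bigl(j,\ \min_{i\le j}(2\val v_i+j-2i)\bigr),\qquad P'=2\val v_{>j}-j .
$$
Then $\val(f_{j+1}-f_j)\ge P$. So (\ref{eq:Dj}), applied to $j$ and to $j+1$,
gives
$$
D_j(H)=\min(P,P',\val f_{j+1}),\qquad
D_{j+1}(H)=\min(P+1,P'-1,\val f_{j+1}).
$$
Hence $|D_{j+1}(H)-D_j(H)|\le1$, and
\begin{equation}\label{eq:rec}
D_{j+1}(H)=\min\bigl(D_j(H)+1,\ 2\val v_{>j}-j-1,\ \val f_{j+1}\bigr).
\end{equation}
Together with Step 1, this proves the vanishing statement. From now on, assume
that $\lambda$ and $\eta$ satisfy the stated conditions.

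\emph{Step 3: a probability.} Choose the coefficients of $v$ and the odd
coefficients of $a$ independently and uniformly in $k$. Let $\cE_j$ be the
event that $D_l(H)=D_l$ for all $l\le j$ and $\eta_l(H)=\eta_l$ for all even
$l\le j$. Put $\delta_0=1$ and $\phi_l=\eta_l/\eta_l(H')$. We show by induction
that, conditionally on $\cE_j$, the variables $v_{\ge j}$ and $f_j$ are
independent and have the following laws.
\begin{itemize}
\item The vector $v_{\ge j}$ is uniform subject to $2\val v_{\ge j}\ge j+D_j$,
with equality imposed if $\delta_j=-1$.
\item If $\delta_j=1$, then $f_j$ is uniform among the odd series with
$\val f_j\ge D_j$. If $\delta_j=0$, it is uniform among those with
$\val f_j=D_j$ and leading coefficient in $\phi_{2\lfloor j/2\rfloor}$. If
$\delta_j=-1$, then $\val f_j>D_j$.
\end{itemize}
This is clear for $j=0$. If $j+D_j$ is odd, then $j$ is even and
$\delta_j=\delta_{j+1}=0$ by (\ref{eq:parity}). In this case $\cE_{j+1}=\cE_j$,
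and $f_{j+1}-f_j$ is independent of $f_j$ and has larger valuation. So the
assertion persists.

Suppose that $j+D_j=2g$. Let $u$ and $u'$ be the coefficients of $t^g$ in $v_j$
and $v_{>j}$, and let $\varphi$ be the coefficient of $t^{D_j}$ in $f_j$. The
coefficient of $t^{D_j}$ in $f_{j+1}$ is $\varphi'=\varphi+Q(u)$, where
$Q(u)=(-1)^gu^TA_j(0)^{-1}u$. For even $j$ we have $\varphi'=0$. By
(\ref{eq:rec}) and Step 1, the event $\cE_{j+1}$ adds to $\cE_j$ the condition
$$
\begin{array}{ll}
u'\ne0&\mbox{if }\delta_{j+1}=-1,\\
u'=0\mbox{ and }\varphi'\in\phi_{j+1}&\mbox{if }\delta_{j+1}=0,\\
u'=0\mbox{ and }\varphi'=0&\mbox{if }\delta_{j+1}=1 .
\end{array}
$$
In each case $v_{>j}$ is then independent of $(v_j,f_j)$ and has the asserted
law. If $\delta_{j+1}=-1$, then $\val f_{j+1}\ge D_j>D_{j+1}$, as required.

Let $\delta_{j+1}\ge0$. Given $u$ and $\varphi$, the odd coefficients of
$f_{j+1}$ in degrees above $D_j$ are independent and uniform. If
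$\delta_j\ge0$, this is inherited from $f_j$. If $\delta_j=-1$, then $u\ne0$.
Let $u_l$ be the coefficient of $t^{g+l}$ in $v_j$, with $l\ge1$ and $D_j+l$
odd. The coefficient of $t^{D_j+l}$ in $f_{j+1}$ is $\pm2u^TA_j(0)^{-1}u_l$
plus terms involving only $f_j$ and lower coefficients of $v_j$, so the claim
holds in this case too. Finally, the symmetry
$(u,\varphi)\mapsto(cu,c^2\varphi)$ shows that $\varphi'$ is uniform within a
square class. This completes the induction.

We now estimate the probability of $\cE_{j+1}$ given $\cE_j$, when $j+D_j$ is
even. The vector $u'$ has $\mu'_{j+1}$ entries. If $\delta_{j+1}=-1$, then
$\mu'_{j+1}\ge1$ and the probability tends to $1$. If $\delta_{j+1}\ge0$, the
condition $u'=0$ has probability $\sim q^{-\mu'_{j+1}}$; note that $u$ has at
least one entry if $\delta_j=-1$. For even $j$ there is no further condition.

For odd $j$, let $m$ and $m'=m+\delta_j-\delta_{j+1}$ be the multiplicities of
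$j$ in $\mu$ and $\lambda$. If $\delta_j=1$, then $\varphi'$ is uniform in $k$.
If $\delta_j=-1$, it is $Q(u)$ with $u\ne0$ uniform. If $\delta_j=0$, it is
distributed as $Q(u)+\phi_{j-1}c^2$ with $u$ and $c\ne0$ uniform. In the last
two cases, we have a nondegenerate quadratic form in $m'+\delta_{j+1}+1$
variables, with discriminant $\phi_{j-1}\det A_j(0)$. If $m'=0$, then
$\eta_{j+1}=\eta_{j-1}$, and this discriminant equals $\phi_{j+1}$ by
(\ref{eq:eta}). So the condition on $\varphi'$ has the following asymptotic
probability:
$$
\begin{array}{c|ccc}
&m'>0&m'=0<m&m'=m=0\\ \hline
\delta_{j+1}=0&1/2&1&1\\
\delta_{j+1}=1&1/q&2/q&1/q
\end{array}
$$
(The entry $2/q$ comes from a split binary form.) Thus each odd $j$
contributes a factor $2$ if an even cell begins at $j+1$, and a factor $1/2$ if
$j$ is a part of $\lambda$. This is also true when $\delta_{j+1}=-1$, where
$m'\ge m$ and the two factors cancel or are both absent.

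Let $e_+$ be the number of even $l\ge2$ with $\delta_l=1$. For large $j$ the
events $\cE_j$ coincide, and their probability is
\begin{equation}\label{eq:prob}
\sim2^{e(\mu,\lambda)-r(\lambda)}q^{-E},\qquad
E=e_++\sum_{\delta_l=1}\mu'_l+\sum_{l\ \mathrm{even},\ \delta_l=0}\mu'_l,
\end{equation}
where the sums run over $l\ge1$.

\emph{Step 4: the number $X$.} Rescaling the last basis vector multiplies $f$
by $c^*c$ with $c\in R^\times$. Hence $X$ is the same for all odd series with
the same valuation and leading square class as $f$. These series form a set of
measure $\frac{q-1}{2q}\,q^{-(d-1)/2}$, where the odd elements of $R$ have
measure one. By Fubini's theorem, the probability (\ref{eq:prob}) is this
measure multiplied by $q^{-|\mu|}X$. So $X$ has the stated asymptotics with
$\kappa=|\mu|+\frac{d-1}2-E$.

It remains to simplify $\kappa$. Let $o_-$ be the number of odd $l$ with
$\delta_l=-1$. Pairing each even $l$ with $l+1$ and using (\ref{eq:parity}), we
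find
$$
d=1+2e_+-2o_-,\qquad
2E=2e_++|\mu|+\sum_l\delta_l\mu'_l+\df(\mu,\lambda).
$$
Also $\zeta(\lambda)-\zeta(\mu)=\sum_l\delta_l\mu'_l+e_++o_-$. These three
identities give the stated value of $\kappa$.
\end{proof}

\subsection{Components of the orthogonal fibres}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
We first ignore the Pfaffians. Partition the set of $x\in\cO$ whose corners
have characteristic polynomials $p_i$ according to two kinds of data: the
Jordan types $\Lambda$ of the corners at $0$, and the patterns of $x$ at the
points $z\in\Sigma$. Let $S$ be one of the resulting locally closed strata.

The variety $S$ is defined over a finitely generated subring of $\C$. We may
assume that this ring contains $\frac12$, $\sqrt{-1}$, the roots of the $p_i$
and the inverses of their nonzero differences. We may also assume that the
lowest nonzero coefficient of each $p_i$ is the square of a unit. Reduction
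modulo a general maximal ideal preserves the dimension of $S$ and the number
$C$ of its geometric components of top dimension. By the Lang-Weil estimate
\cite{LW}, we then have $|S(\F_q)|\sim Cq^{\dim S}$ as $\F_q$ runs over the
extensions of a suitable finite field.

We count the points of $S$ one corner at a time. Given $x_i=y$, we have
$x_{i+1}=\left[\begin{smallmatrix}y&v\\-v^T&0\end{smallmatrix}\right]$. The
function $f=p_{i+1}/p_i$ is odd, so its polynomial part is $t$. The conditions
of Lemma \ref{lem:reduce} at $z$ and $-z$ are equivalent, as are the Jordan
types of $x_{i+1}$ at $z$ and $-z$. For $z\in\Sigma$, the space $M_{-z}$ is
dual to $M_z$, so $(v_z,w_z)=(v_z,-v_{-z}^T)$ is an arbitrary element of
$M_z\times M_z^*$. By Proposition \ref{prop:local}, the number of choices for
this pair is asymptotic to $q$ raised to the power (\ref{eq:step}). The choices
for $v_0\in M_0=\coker(t-y)$ are counted by Proposition \ref{prop:orthlocal},
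with $H'=t-x_i$ and $H=t-x_{i+1}$.

In particular, $S$ is empty unless $\Lambda$ is a chain. If it is a chain, then
the exponents of $q$ telescope. Using $m_i(0)+2\sum_{z\in\Sigma}m_i(z)=i$, we
find that their sum is
$$
\frac12\Bigl(\binom n2-\zeta(\lambda(0))
-\sum_{z\in\Sigma}\bigl(m_n(z)+2h(\lambda(z))\bigr)-\df(\Lambda)\Bigr)
=\frac12\bigl(\dim\cO-\df(\Lambda)\bigr).
$$

To find the constant $C$, add to the graph of $\Lambda$ one loop at the root
for each of the $g$ indices $i$ with $\lambda^i=\emptyset$. The new graph has
$$
V=1+\sum_{i\le n}r(\lambda^i)\mbox{ vertices}\quad\mbox{and}\quad
V'=n+\sum_{i<n}e(\lambda^i,\lambda^{i+1})\mbox{ edges}.
$$
Since $r(\lambda^1)=1$, the powers of $2$ in Proposition \ref{prop:orthlocal}
multiply to $2^{V'-V+1}$. We must then sum over the possible labellings
$\eta(t-x_i)$. They are the functions from the vertices to
$k^\times/k^{\times2}$ that are trivial at the root and constant along edges.
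There are $2^{b_0-1}$ of these, where $b_0$ is the number of connected
components of the graph. Hence
$$
C=2^{V'-V+b_0}=2^{b(\Lambda)+g},\qquad
\dim S=\tfrac12(\dim\cO-\df(\Lambda)).
$$
The $g$ indices above are the even $i$ with $p_i(0)\ne0$. So there are $2^g$
choices of Pfaffians. Conjugation by diagonal matrices with entries $\pm1$
preserves $S$ and permutes these choices transitively. Therefore
$S\cap\Phi^{-1}(c)$ has the same dimension as $S$, and it has exactly
$2^{b(\Lambda)}$ components of that dimension.

The coordinates of $\Phi$ Poisson commute, so
$\dim\Phi(\cO)\le\frac12\dim\cO$. Every component of $\Phi^{-1}(c)\cap\cO$ thus
has dimension at least $\frac12\dim\cO$. The components are therefore the
closures of the top-dimensional components of the strata of defect zero, which
proves (\ref{eq:orthcount}).

Finally, $\Phi^{-1}(c)$ is defined by
$\frac12(\dim\fg+\operatorname{rank}\fg)$ equations. So each of its components
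has at least half the dimension of a regular orbit. The fibre meets only
finitely many orbits, and by what we have proved only the regular one can
contribute a component. Hence $\Phi$ is a morphism of affine spaces whose
fibres all have the expected dimension, and so it is flat.
\end{proof}

\end{document}
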